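\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\title{Improved Bounds for Beacon-Based Coverage\\ in Rectilinear Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Shin and Vigneron proved that every simple rectilinear polygon with $n\geq 6$ vertices can be covered by $\lfloor \frac n6\rfloor$ beacons. We extend their bound to polygons with holes: with $n$ vertices and $h$ holes, $\lfloor \frac{n+2h}{6}\rfloor$ beacons suffice, and so do $\lfloor \frac{3n-2h}{14}\rfloor$. It follows that $\lfloor \frac n5\rfloor$ beacons suffice for any number of holes. The best previous bound, $\lfloor \frac n4\rfloor$, was inherited from ordinary visibility. We also observe that $\lfloor \frac{n-4h}{6}\rfloor$ beacons can be necessary, so our first bound is within $h$ of optimal.
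\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{beacon} is a point $b$ of a polygonal domain $P$ that pulls the other points of $P$ towards itself. A pulled point heads straight for $b$ whenever it can. When the boundary is in the way, it slides along an edge for as long as this brings it closer to $b$. The point either gets stuck or arrives at $b$, and in the second case $b$ \emph{attracts} it. A set of beacons \emph{covers} a region if each point of the region is attracted by one of them. We write $\beta(P)$ for the smallest number of beacons that cover $P$.

This model is due to Biro et al.~\cite{biro,bgikm}. A beacon attracts every point that it sees, so each art gallery theorem gives an upper bound on $\beta(P)$, and one would like to know how much better beacons can do. For simple rectilinear polygons with $n$ vertices the answer is known. Visibility requires $\lfloor \frac n4\rfloor$ guards in the worst case~\cite{kkk}, whereas Bae, Shin and Vigneron~\cite{bsv} showed that the tight bound for beacons is $\lfloor \frac n6\rfloor$. They also studied the companion routing problem, which Shermer~\cite{shermer} then settled with the bound $\lfloor\frac{n-4}{3}\rfloor$.

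Less is known for rectilinear polygons with holes. Hoffmann~\cite{hoffmann} proved that $\lfloor\frac n4\rfloor$ point guards suffice for any number of holes, so $\beta(P)\le\lfloor\frac n4\rfloor$. Aldana-Galv\'an et al.~\cite{aldana} cover the interior and the exterior simultaneously with $\lfloor\frac n4\rfloor+1$ vertex beacons. Cleve and Mulzer~\cite{cm} give an overview of these and related results. To our knowledge, no bound below Hoffmann's was available. One cannot simply cut the holes open and apply~\cite{bsv}, because a point that slides along a cut will pass through it once the cut is removed.

\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\hline
Holes & Lower bound & Previous upper bound & Our upper bound\\
\hline\hline
exactly $h$ & $\lfloor\frac{n-4h}{6}\rfloor$ \ [Lemma~\ref{lem:lower}] & $\lfloor\frac n4\rfloor$ \cite{hoffmann} (for $h\geq1$) & $\min\{\lfloor\frac{n+2h}{6}\rfloor,\lfloor\frac{3n-2h}{14}\rfloor\}$\\
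\hline
any number & $\lfloor\frac n6\rfloor$ \ \cite{bsv} & $\lfloor\frac n4\rfloor$ \cite{hoffmann} & $\lfloor\frac n5\rfloor$\\
\hline
\end{tabular}
\caption{The number of beacons needed to cover a rectilinear polygon with $n$ vertices.}
\label{tbl:summary}
\end{table}

\paragraph{Our results.}
We prove the bounds in Table~\ref{tbl:summary}. Section~\ref{sec:bars} describes a decomposition of $P$ and three local covering rules. These rules concern attraction in $P$ itself, so the polygon is never cut. In Section~\ref{sec:coverage} we use them to construct three covers of total size at most $\frac n2+h$, and fourteen covers of total size at most $3n-2h$. Together these give $\beta(P)\le\lfloor\frac n5\rfloor$. For $h=0$, the first construction is a short new proof of the upper bound $\lfloor\frac n6\rfloor$, with no general position assumption. We do not decide whether $\lfloor\frac n6\rfloor$ beacons suffice for every $h$.

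\section{Preliminaries}\label{sec:pre}

Throughout, $P$ is a compact connected region bounded by $h+1$ disjoint simple closed curves whose edges are alternately horizontal and vertical. It has $n\geq 6$ vertices in total, and hence $\frac n2$ horizontal edges. A horizontal edge is a \emph{ceiling} if $P$ lies locally below it, and a \emph{floor} otherwise. A vertex is \emph{convex} or \emph{reflex} according to whether its angle in $P$ is $90^\circ$ or $270^\circ$. An edge is \emph{convex} if both its ends are convex, and \emph{reflex} if both are reflex. On the boundary of a hole, the reflex vertices outnumber the convex ones by four.

The trajectory of a point pulled by $b$ is called a \emph{$b$-attraction path}. At a reflex vertex the point may be able to slide along either edge. We say that $b$ attracts $p$ if \emph{every} $b$-attraction path from $p$ ends at $b$. Our upper bounds therefore hold however such ties are broken.

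A \emph{step towards $b$} is a short horizontal or vertical move within $P$ that brings one coordinate closer to that of $b$.

\begin{observation}\label{obs:step}
Along a $b$-attraction path, each coordinate moves monotonically towards the corresponding coordinate of $b$ and never passes it. The path cannot end at a point from which there is a step towards $b$.
\end{observation}
\begin{proof}
The first statement holds both for straight moves and for slides along axis-parallel edges. Suppose that there is a step towards $b$ from $q$, but that $q$ cannot move straight towards $b$. Then $q$ and $b$ differ in both coordinates, and the open quadrant at $q$ that contains $b$ is locally outside $P$. So the step runs along an edge, and $q$ can slide.
\end{proof}

Attraction paths consist of finitely many segments, since each slide ends at a vertex or ends the path, and no vertex is visited twice.

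\section{Bars and Necks}\label{sec:bars}

We now reduce coverage to a problem on a planar graph. The graph is a contracted form of the usual adjacency graph of the horizontal decomposition, which appears for instance in~\cite{ghks}.

A \emph{level} is a connected component of the intersection of $P$ with a horizontal line. The levels that contain no horizontal edge stack up into maximal rectangles $[x_0,x_1]\times(y_0,y_1)$, which we call \emph{slabs}. A level that contains a ceiling is a \emph{ceiling level}, and one that contains a floor is a \emph{floor level}. If a level contains both, we regard it as three objects occupying the same segment: a ceiling level, a floor level, and a slab of height zero between them.

With this convention, a ceiling level has exactly one slab directly below it, and this slab spans the whole level. The level is tiled by its ceilings and by the bottoms of the slabs directly above it, and any two of those slabs are separated by a ceiling. The symmetric statements hold for floor levels.

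A \emph{bar} is the closure of a slab that has a floor level at its bottom and a ceiling level at its top. A \emph{neck} is a slab that has a ceiling level at its bottom and a floor level at its top. Thus bars are locally widest, and necks are locally narrowest.

Descending from a ceiling level, we pass through wider and wider slabs until we reach a bar $X$. We assign the level and its ceilings to $X$. The \emph{upper part} of $X$ consists of the ceiling levels assigned to $X$ and the slabs directly above them. The \emph{lower part} is defined symmetrically, using floors. The \emph{territory} $T(X)$ is the union of $X$ and these two parts. The territories cover $P$. Each neck lies in the upper part of one bar, of which it is a \emph{top neck}, and in the lower part of a higher bar, of which it is a \emph{bottom neck}.

Let $G$ be the multigraph whose vertices are the bars and whose edges are the necks. Let $d(X)$ be the degree of $X$ in $G$. The \emph{weight} $w(X)$ is the number of ceilings and floors assigned to $X$.

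\begin{lemma}\label{lem:graph}
The graph $G$ is connected and has $|E(G)|-|V(G)|+1=h$. The weights sum to $\frac n2$. A bar with $k$ ceilings has at most $k+1$ top necks, and symmetrically for floors. In particular, $d(X)\le w(X)+2$.
\end{lemma}
\begin{proof}
The ceiling levels, the floor levels and the vertical midsegments of the slabs form a deformation retract of $P$. Shrinking each level to a point gives a connected plane graph of cycle rank $h$, in which we draw a slab of height zero as a short edge. We obtain $G$ from it by contracting disjoint subtrees. The weights sum to $\frac n2$ because each horizontal edge is assigned to one bar. Finally, a level with $i$ ceilings has at most $i+1$ slabs directly above it, which gives the bound on top necks by induction.
\end{proof}

We will also use an intermediate stage $\widehat G$ of this contraction. In $\widehat G$, the ceiling levels of each bar $X$ are merged into a node $X^+$, and its floor levels into a node $X^-$. So $\widehat G$ is a plane graph with an edge $X^+X^-$ for each bar $X$, and an edge $Y^+X^-$ for each neck that leads from $Y$ up to $X$.

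Every bar has at least one ceiling and one floor. We call it \emph{light} if its weight is $2$, and \emph{heavy} otherwise. The necks of a light bar $X$ are directly adjacent to it. Each of them either has the same left end as $X$, and is a \emph{left neck} of $X$, or has the same right end, and is a \emph{right neck} of $X$. (The ends of a bar or a neck are the ends of its $x$-range.) A light bar is \emph{one-sided} if it has only top necks or only bottom necks. A one-sided bar with two necks is a \emph{U-bar}.

We only place beacons at the midpoints of the left and right sides of bars, and call them \emph{left} and \emph{right} beacons. These points lie on the boundary of $P$. Let $\nu$ be a left neck of a light bar $X$, and let $Y$ be its other bar. A beacon of $Y$ \emph{helps $X$ through $\nu$} if its $x$-coordinate is at most the right end of $\nu$. The left beacon of $Y$ always does. If $Y$ and $\nu$ have the same right end, then so does the right beacon, and we say that $\nu$ is \emph{free for $X$}. For right necks, we exchange left and right in these definitions.

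The next lemma is in the spirit of Shermer's lemmas on neighboring rectangles~\cite[Section 2.4]{shermer}.

\begin{lemma}\label{lem:cover}
Let $X$ be a bar.
\begin{enumerate}[(a)]
\item Any beacon in $X$ covers $T(X)$.
\item If $X$ is light, has a bottom neck, and is helped through each of its bottom necks, then the helping beacons cover $T(X)$.
\item If $X$ is light and has two bottom necks that lead to the same bar $Y$, then either beacon of $Y$ covers $T(X)$.
\end{enumerate}
Statements (b) and (c) also hold for top necks.
\end{lemma}
\begin{proof}
(a) Let $b\in X$, and consider a $b$-attraction path that starts in the upper part of $X$. It never ascends, so it stays in the upper part until it enters $X$. Until then a downward step is always available, so by Observation~\ref{obs:step} it does enter $X$. From there it goes straight to $b$. The lower part is symmetric.

(b) Let $X=[x_0,x_1]\times[y_0,y_1]$, and let its floor have $x$-range $[s,t]$. The bottom necks of $X$ are covered by (a), applied to the bars below them. Let $p$ be a point of $X$ or of its upper part. Up to reflection, we may assume that $X$ has a left bottom neck $\nu$, and that either $x(p)<t$ or $X$ has no right bottom neck. Let $b\in Y$ help $X$ through $\nu$. Then $x(b)\le s$ and $y(b)<y_0$.

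A $b$-attraction path from $p$ stays in $X$ and its upper part until it drops below height $y_0$. At a point of the floor with $x>s$ there is a leftward step towards $b$. At every other point of this region there is a downward step. So the path enters a bottom neck of $X$. Its $x$-coordinate never exceeds $\max\{x(p),s\}$, so this neck is $\nu$. Since $\nu\subset T(Y)$, the path reaches $b$ by (a).

(c) By symmetry, let $b$ be the left beacon of $Y$. As in (b), every $b$-attraction path from $X$ or its upper part enters a bottom neck of $X$. Both of these necks lie in $T(Y)$, so (a) applies.
\end{proof}

\section{Beacon-Based Coverage}\label{sec:coverage}

We can now state our main theorem.

\begin{theorem}\label{thm:main}
Every rectilinear polygon $P$ with $n\geq 6$ vertices and $h\geq 0$ holes satisfies
\[
\beta(P)\;\le\;\min\left\{\left\lfloor\frac{n+2h}{6}\right\rfloor,\left\lfloor\frac{3n-2h}{14}\right\rfloor\right\}\;\le\;\left\lfloor\frac n5\right\rfloor .
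\]
For every $h\geq 0$ and every even $n\geq 4h+6$, some such polygon has $\beta(P)\geq\lfloor\frac{n-4h}{6}\rfloor$.
\end{theorem}

The two terms of the minimum are established in Lemmas~\ref{lem:few} and~\ref{lem:many}, and the lower bound in Lemma~\ref{lem:lower}. If $k$ denotes the minimum, then $6k+14k\le(n+2h)+(3n-2h)=4n$, so $k\le\lfloor\frac n5\rfloor$.

The plan for the upper bounds is as follows. One beacon per bar covers $P$, and there are at most $\frac n4$ bars. A heavy bar accounts for at least six vertices, so the savings have to come from leaving light bars empty. Following Fisk~\cite{fisk}, we construct several covers at once, as color classes, and keep the smallest. Three colors can be propagated along a tree at a cost of $w(X)$ beacons per bar, and we show that each cycle of $G$ costs at most one more beacon. When there are many holes, we instead help all empty bars from below, as far as possible. The obstacles to this are certain horizontal edges, and every hole has two horizontal edges that are not obstacles.

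If $G$ has no edge, then $h=0$ and one beacon covers $P$. So in Sections~\ref{subsec:few} and~\ref{subsec:many} we assume that every bar has a neck.

\subsection{Proof of the lower bound}\label{subsec:lower}

For each even $m\geq 6$, Bae et al.~\cite[Section 4.1]{bsv} construct a spiral $Q$ with $m$ vertices and $\beta(Q)\geq\lfloor\frac m6\rfloor$. It is a corridor made of thin rectangles $R_0,R_1,\dots$, where consecutive rectangles overlap in a corner and all turns have the same direction. We only need to add holes that do not make it easier to cover.

\begin{lemma}\label{lem:lower}
For every $h\geq0$ and every even $n\geq4h+6$, there is a rectilinear polygon $P$ with $n$ vertices and $h$ holes such that $\beta(P)\geq\lfloor\frac{n-4h}6\rfloor$.
\end{lemma}
\begin{proof}
Take $m=n-4h$. We may assume that the corridor starts at a dead end, runs right along $R_0$, then down along $R_1$, and then left if it continues. Let $S$ be the closed rectangle cut off from $R_0$ by a vertical chord near the dead end. Form $P$ from $Q$ by making $h$ square holes in the interior of $S$. We show that any set $B$ of beacons that covers $P$ also covers $Q$.

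Let $p\in Q\setminus S$, and let $b\in B$ attract $p$ in $P$. Attraction paths in $P$ and in $Q$ agree until they meet $S$. If $b\in S$, then in $Q$ they continue straight to $b$. If $b\notin S$, then they never meet $S$, since an $x$-monotone path that enters $S$ cannot leave it. In both cases $b$ attracts $p$ in $Q$.

Now let $b\in B$ attract a point of the dead end in $P$. By monotonicity, $b\in R_0\cup R_1$. If $b\in R_0$, then it sees all of $S$ in $Q$. Otherwise, every point of $S$ is pulled along $R_0$ into $R_1$, where it sees $b$. So $b$ covers $S$ in $Q$.
\end{proof}

\subsection{Proof of the upper bound for few holes}\label{subsec:few}

We first give each neck $\nu$ a \emph{side}, left or right, at each of its two bars. At a light bar this has already been done. At a heavy bar we use the side that $\nu$ has at its other bar if that bar is light, and left otherwise. With this choice, if $\nu$ joins a bar $Y$ to a light bar $X$, then the beacon of $Y$ on the side that $\nu$ has at $Y$ helps $X$ through $\nu$. This is immediate if $Y$ is heavy. If $Y$ is light, it holds because the beacon lies in the $x$-range of $\nu$.

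We use beacons of colors $1$, $2$ and $3$, and beacons of different colors may share a position. A \emph{label} of a neck assigns two different colors to its two ends. Seen from one of its bars, the color at the near end is the \emph{out-color} of the neck, and the other is its \emph{in-color}. A bar $X$ with labeled necks is \emph{settled} if the following conditions hold.
\begin{enumerate}[(S1)]
\item For each neck of $X$, the bar $X$ has a beacon of its out-color on its side.
\item Each color appears on a beacon of $X$, or else $X$ is light and the color is the in-color of all its top necks or of all its bottom necks. In the second case, the set of necks in question must be nonempty.
\end{enumerate}
If all bars are settled, then by Lemma~\ref{lem:cover}(a) and (b) each color class covers $P$.

We will label the necks of a bar one at a time. Some labels are \emph{chosen} by us. The others are \emph{imposed}: they are arbitrary, and may depend on our earlier choices.

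\begin{lemma}\label{lem:settle}
Suppose that the necks of a bar $X$ are labeled in an order of the following form, known in advance: one or more imposed labels, then any number of pairs consisting of a chosen label followed by an imposed one, and then any number of chosen labels. Let $j$ be the number of imposed labels, and assume that $j=1$ if $X$ is a U-bar. Then $X$ can be settled with at most $w(X)+j-1$ beacons.
\end{lemma}
\begin{proof}
By symmetry, the first neck is on the left, with out-color $1$ and in-color $3$. Whenever a label is imposed, we add the beacon required by (S1), unless it is already present. We will have a beacon on each side before we choose any label. When we choose a label, its out-color is the color of a beacon on the side of the neck. So (S1) will hold, and chosen labels cost nothing.

\emph{Case 1: $X$ is heavy.} We start with color $1$ on the left and colors $2$ and $3$ on the right. Then (S2) holds, and we use at most $3+(j-1)$ beacons.

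\emph{Case 2: $X$ is light and $j\le2$.} We start with color $1$ on the left and color $2$ on the right. Every chosen label gets out-color $1$ or $2$, according to its side, and in-color $3$. We use at most $2+(j-1)$ beacons, and it remains to check (S2) for color $3$. If $j=1$, then all necks have in-color $3$. If $j=2$, then at most one neck has another in-color. In that case $X$ has at least two necks and is not a U-bar, so it has both top and bottom necks. One of these two groups has in-color $3$ throughout.

\emph{Case 3: $X$ is light and $j\geq3$.} Since $X$ has at most four necks, the first two labels are imposed. Suppose that they require only one beacon, or two beacons of different colors. Then we add the missing colors on the right, and use at most $3+(j-2)=j+1$ beacons in all.

Otherwise they require color $1$ on both sides, and we postpone adding the missing colors until the end. If no later label requires a new beacon, we use $4\le j+1$ beacons. If some label does, then the new beacon has color $2$ or $3$, so at most one color is missing at the end. We then use at most $2+(j-2)+1=j+1$ beacons.
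\end{proof}

\begin{lemma}\label{lem:few}
$\beta(P)\le\lfloor\frac{n+2h}6\rfloor$.
\end{lemma}
\begin{proof}
It suffices to find three covers of total size at most $\frac n2+h$.

\paragraph{When some bar is not a U-bar.}
U-bars have degree two in $G$. Suppressing them gives a connected multigraph $G'$ of cycle rank $h$, possibly with loops. Each edge of $G'$ is a \emph{chain} of necks and U-bars. Once the first neck of a chain is labeled, we can \emph{run} the chain: we apply Lemma~\ref{lem:settle} with $j=1$ to its U-bars in turn. This labels the whole chain and uses two beacons per U-bar.

Order the vertices of $G'$ so that each one after the first has an earlier neighbor. We process them in this order, and we run every chain when its first end is processed. So when we reach $X$, the chains from earlier vertices have already imposed labels at $X$. For each loop at $X$, we choose the label of its first neck and run it, which imposes the label of its last neck. Finally, we choose the labels of the remaining necks of $X$ and run their chains. The first vertex has no earlier neighbor, so there we treat the very first label as imposed.

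In every case the order is one allowed by Lemma~\ref{lem:settle}, which tells us how to make the choices. Each edge of $G'$ imposes exactly one label at a vertex of $G'$, and there is one additional imposed label at the first vertex. Hence the numbers $j-1$ sum to $|E(G')|+1-|V(G')|=h$. All bars are settled with at most $\sum_X w(X)+h=\frac n2+h$ beacons.

\paragraph{When all bars are U-bars.}
Then $G$ is a cycle and $h=1$. Suppose first that some neck $\nu$ is a right neck of a bar $X$ and a left neck of a bar $X'$. Then $\nu$ is free for $X'$. We label $\nu$ arbitrarily and go around the cycle from $X'$, settling every bar other than $X$ with two beacons. We give $X$ left beacons of all three colors. Condition (S1) fails only for $\nu$ at $X$, and this is harmless because every beacon of $X$ helps $X'$. We obtain three covers of total size $\frac n2+1$.

Otherwise, every neck has the same side at both of its bars. Let $X$ be a narrowest bar, and say that its left and right necks lead down to $Y$ and $Y'$. The bar $Y$ has the same left end as $X$ and is at least as wide, so its $x$-range contains that of $X$. The same holds for $Y'$. If the tops of $Y$ and $Y'$ had different heights, then the neck leading to the lower one would cross the top of the higher one. This is impossible, since distinct levels are disjoint. So the two tops are the same level, and $Y=Y'$. Thus $X$ and $Y$ are the only bars, and one beacon covers $P$ by Lemma~\ref{lem:cover}(a) and (c).
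\end{proof}

\subsection{Proof of the upper bound for many holes}\label{subsec:many}

Call a horizontal edge \emph{tight} if it is reflex, both edges adjacent to it are reflex, and it does not belong to a rectangular hole. Let $\tau$ be the number of tight edges, and let $u$ be the number of one-sided light bars.

\begin{lemma}\label{lem:count}
$u+\tau\le\frac n2-2h$.
\end{lemma}
\begin{proof}
On its side without necks, a one-sided bar has a convex horizontal edge. So it suffices to find on each hole two horizontal edges that are neither convex nor tight. For a rectangular hole, we take its two horizontal edges.

Any other hole has a convex vertex, so its reflex vertices fall into maximal runs of consecutive vertices. The horizontal edge at an end vertex of a run is not convex. It is not tight either, because one of the two edges at that vertex is not reflex. If there are at least two runs, we take an end vertex from each of two of them. If there is only one, it has at least five vertices, and we take its two ends. In both cases the two vertices are not adjacent, so their horizontal edges differ.
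\end{proof}

\begin{lemma}\label{lem:tight}
\leavevmode
\begin{enumerate}[(a)]
\item Let $Y$ be a bar with exactly one ceiling $e$. Suppose that it has two top necks, that they lead to different light bars, and that neither neck is free for its upper bar. Then $e$ is tight.
\item Let $Z$ be a U-bar with two top necks whose ceiling $e$ is not tight. Then both necks lead to the same bar, or one of them is free for $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both statements $e$ lies between two necks, so it is reflex. Let $\nu$ be the neck to the left of $e$. Let $f$ be the vertical edge that rises from the left end of $e$ along the right side of $\nu$.

(a) Let $X$ be the upper bar of $\nu$. The neck $\nu$ has the same left end as $Y$ and is not free for $X$, so it is a left neck of $X$. Hence $f$ ends at the left end of the floor of $X$, which is a reflex vertex. The same argument applies to the right of $e$. If $e$ belonged to a rectangular hole, then the floors of the two upper bars would coincide, and so would the bars.

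(b) Suppose that neither neck is free for $Z$, and let $Y$ be the upper bar of $\nu$. Then $Y$ extends to the right beyond $\nu$. On the way up from $\nu$ to $Y$, the $x$-ranges of the slabs are nested and increasing. So $f$ ends at the first level that extends to the right beyond $\nu$, at a reflex end of a floor of $Y$. The same argument applies to the right of $e$, so both edges adjacent to $e$ are reflex. Since $e$ is not tight, it belongs to a rectangular hole. The two floors therefore coincide, and so do the two upper bars.
\end{proof}

Let $D$ be the set of light bars that have a bottom neck. Let $X\in D$, and suppose that $X$ does not have two bottom necks leading to the same bar. Through each bottom neck that is not free for it, $X$ makes a \emph{request} to the bar below. The request is \emph{left} or \emph{right} according to the side of the neck at $X$. A bar with one ceiling receives at most one request of each side. If it receives both, then its ceiling is tight by Lemma~\ref{lem:tight}(a).

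Suppose that $D$ is colored so that bars joined by a neck have different colors. A request has the color of the bar that makes it. Lemma~\ref{lem:cover} gives the following.

\begin{observation}\label{obs:class}
Fix a color $\gamma$, and leave the bars of color $\gamma$ empty. Give every other bar at least one beacon, including one on the side of each request of color $\gamma$ that it receives. The resulting set $B_\gamma$ covers $P$.
\end{observation}

We apply this observation twice, with three and with four colors.

\begin{lemma}\label{lem:three}
There are three covers of $P$ in which the total number of beacons in a bar $Y$ is
\begin{enumerate}[(a)]
\item at most $2$ if $Y\in D$, or at most $3$ if moreover its ceiling is tight;
\item $3$ if $Y$ is light and $Y\notin D$;
\item at most $3+\min\{a,b\}$ if $Y$ is heavy and receives $a$ left and $b$ right requests.
\end{enumerate}
\end{lemma}
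\begin{proof}
We color $D$ with three colors, from bottom to top. When we reach $X$, each bottom neck of $X$ forbids at most one color, as follows. Let the neck lead to $Y$. If $Y\in D$, it forbids the color of $Y$. If $Y$ is a U-bar, it forbids the color of the other neighbor of $Y$, provided that this neighbor is already colored. At most two colors are forbidden, so $X$ can be colored.

Now apply Observation~\ref{obs:class}. In each cover in which it is not empty, a bar needs one beacon, unless it receives both a left and a right request of that color. This gives (a) and (c). A light bar outside $D$ has only top necks, and by construction it does not receive two requests of the same color. This gives (b).
\end{proof}

\begin{lemma}\label{lem:four}
There are four covers of $P$ in which the total number of beacons in a bar $Y$ is
\begin{enumerate}[(a)]
\item $3$ if $Y\in D$;
\item $3$ if $Y$ is light and $Y\notin D$, or $4$ if moreover its ceiling is tight;
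\item $4$ if $w(Y)=3$, or $5$ if moreover $Y$ receives three requests of the same side;
\item at most $4+\frac m2$ if $w(Y)\geq4$ and $Y$ receives $m$ requests.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a light bar $Z\notin D$ \emph{loose} if its ceiling is not tight. We want each loose bar to be empty in one of the covers. By Lemma~\ref{lem:tight}(b), either $Z$ has two necks leading to the same bar, or at most one of its necks is not free for it. Suppose that $Z$ does not have two necks leading to the same bar, and that one neck is not free for it. Through that neck, $Z$ makes a \emph{wish} to the bar above. The wish is left or right according to the side of the neck at $Z$. A bar of $D$ can receive a left wish only through its left bottom neck, and a right wish only through its right bottom neck.

\paragraph{The coloring.}
Define a graph $K$ on $D$ with two kinds of edges.
\begin{enumerate}[(i)]
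\item For each bar $Y$ of weight at most $3$, take the bars of $D$ reached by top necks of $Y$, together with $Y$ itself if $Y\in D$. Make them pairwise adjacent. By Lemma~\ref{lem:graph}, there are at most three of them.
\item Suppose that $Y\in D$ receives a left request from $X$ and a left wish from $Z$, and that $Z$ has a second neck, leading to $Y'\in D$. Then join $X$ to $Y'$.
\end{enumerate}
In (ii), the bars $X$, $Y$ and $Z$ have the same left end. The right neck of $Z$ is free for $Z$, so $Y'$ has the same left end as that neck. Hence $X\neq Y'$, and $K$ has no loops.

We claim that $K$ is planar. In the plane graph $\widehat G$, keep only the nodes $X^-$ with $X\in D$ and the nodes $Y^+$ with $w(Y)\le3$. For an edge of kind (ii), consider the path
\[ X^-,\ Y^+,\ Y^-,\ Z^+,\ Y'^-. \]
It enters $Y$ by the left top neck and leaves it by the left bottom neck, and $Z^+$ has degree two because $Z^-$ was deleted. So the path is part of the boundary walk of a face. Two such paths share no edge: $Y$ and $Z$ determine each other, the first two edges are incident to $Y^+$ with $Y\in D$, and the last two are incident to $Z^+$ with $Z\notin D$. We can therefore draw all the edges $X^-Y'^-$ alongside their paths without crossings. Each remaining node $Y^+$ has at most three neighbors, and replacing it by a clique on them preserves planarity. The result is $K$, up to parallel edges.

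By the four color theorem~\cite{ah,rsst}, $K$ has a proper coloring with four colors. We fix one. By (i), bars of $D$ that are joined by a neck have different colors, and so do the requests received by a bar of weight at most $3$.

\paragraph{The covers.}
If $Z$ makes a wish to $Y$ and has another neighbor in $D$, we say that the wish \emph{excludes} the color of that neighbor. The wish is \emph{granted} if $Y$ has a beacon on the side of the wish in some $B_\gamma$ whose color is not excluded. We choose the four sets $B_\gamma$ of Observation~\ref{obs:class} so that all wishes are granted. Note that a wish is granted whenever its side is used in two of the sets.

Let $Y\in D$. If $Y$ receives a left request, let $\gamma$ be its color. By (ii), a left wish to $Y$ does not exclude $\gamma$. If $Y$ receives no left request, let $\gamma$ differ from the color of $Y$, from the color of a right request, and from the color excluded by a left wish. In both cases, $Y$ gets its left beacon in $B_\gamma$, and its right beacon in the two other sets in which it is not empty. This meets all requests and grants all wishes.

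A light bar outside $D$ receives no wishes, and its requests have different colors. So it needs one beacon in each set.

For a heavy bar $Y$, we split the colors into two pairs. We use the left beacon for one pair and the right beacon for the other, which grants all wishes. We then add a beacon for each request that is not yet met. After exchanging the pairs if necessary, at most half of the requests need one, which gives (d). If $w(Y)=3$, there are at most three requests, and their colors differ. A suitable split meets all of them, unless three have the same side, in which case it meets two. This gives (c).

Finally, let $Z$ be loose. If it made a wish, let $\gamma$ be a color in which the wish is granted. Otherwise, let $\gamma$ be any color that is not used by a neighbor of $Z$. In both cases, every neighbor of $Z$ has a beacon in $B_\gamma$. So no neighbor needs help from $Z$, and these beacons cover $T(Z)$ by Lemma~\ref{lem:cover}(b) or (c). We remove the beacon of $Z$ from $B_\gamma$. No two loose bars are adjacent, since they have only top necks, so all these removals can be made together. This gives (b).
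\end{proof}

\begin{lemma}\label{lem:many}
$\beta(P)\le\lfloor\frac{3n-2h}{14}\rfloor$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:three} and~\ref{lem:four} give seven covers, and applying them to $P$ turned upside down gives seven more. We count the beacons in a bar $X$ over all fourteen covers. Let $\tau(X)$ be the number of tight edges assigned to $X$.
\begin{itemize}
\item Let $X$ be light, with both top and bottom necks. It belongs to $D$ in both orientations, so it gets at most $10+\tau(X)$ beacons.
\item Let $X$ be light and one-sided. In the orientation in which it belongs to $D$, its ceiling is convex and it gets at most $5$ beacons. In the other it gets at most $6+\tau(X)$. The total is at most $11+\tau(X)$.
\item Let $w(X)=3$. In the orientation in which $X$ has one ceiling, it gets at most $7$ beacons, plus one if that ceiling is tight. In the other it receives at most three requests. If they all have the same side it gets at most $3+5$ beacons, and otherwise at most $4+4$. The total is at most $15+\tau(X)$.
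\item Let $w(X)\geq4$. In an orientation in which it receives $m$ requests, it gets at most $7+m$ beacons. The total is at most $14+d(X)\le16+w(X)\le5w(X)$.
\end{itemize}
So each bar gets at most $5w(X)+\tau(X)$ beacons, plus one if it is light and one-sided. By Lemmas~\ref{lem:graph} and~\ref{lem:count},
\[ 14\,\beta(P)\;\le\;\frac{5n}{2}+\tau+u\;\le\;3n-2h. \qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that beacons do better than guards by a constant factor in rectilinear polygons with any number of holes. When $h=o(n)$, Theorem~\ref{thm:main} determines the worst case asymptotically: it is $(1+o(1))\frac n6$.

Our bounds fall short of the natural analogue of Hoffmann's theorem, which would say that $\lfloor\frac n6\rfloor$ beacons suffice for every $h$. We have neither a proof nor a counterexample. The two upper bounds meet at $h=\frac n{10}$, so this is the range in which $\lfloor\frac n5\rfloor$ would have to be improved first. Our beacons lie on the boundary of $P$, whereas those of Bae et al.\ lie at reflex vertices, and we do not know whether the same restriction can be met in the presence of holes.

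\end{document}
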